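# A short proof of Benoist's theorem on convolution and square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist showed that suitable unitary $\mathbb Q$-endomorphisms of principally polarized abelian varieties give solutions of $f\star f(2k)=\lambda f(k)^2$ on finite abelian groups, with $\lambda$ known up to a fourth root of unity. We give a short, self-contained proof of the full theorem. It uses neither the theta transformation formula nor the symplectic Smith normal form. The number $\lambda$ is the scalar by which one explicit operator acts on theta functions of order two.

## 1. Introduction

Let $G$ be a finite abelian group of odd order. A number $\lambda\in\mathbb C$ is a *critical value* on $G$ if some nonzero $f:G\to\mathbb C$ satisfies
$$\sum_{\ell\in G}f(k+\ell)f(k-\ell)=\lambda f(k)^2\qquad\text{for all }k\in G.$$

Let $(V/\Lambda,\omega)$ be a principally polarized abelian variety of dimension $g$. Thus $\omega=\operatorname{Im}H$ for a positive Hermitian form $H$ on $V$, linear in the first variable, and the lattice $\Lambda$ is self-dual for $\omega$. We identify a *unitary $\mathbb Q$-endomorphism* with its tangent map. This is a $\mathbb C$-linear map $T:V\to V$ that preserves $H$ and $\mathbb Q\Lambda$.

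Let $\mathbb Z_{(2)}$ be the ring of rationals with odd denominator. Following [B2], we say that $T$ *preserves a theta structure of level 2* if its block matrix $(T_{ij})_{i,j=1,2}$ in a symplectic basis of $\Lambda$ has entries in $\mathbb Z_{(2)}$, is congruent to $1$ mod $2$, and the diagonals of ${}^tT_{11}T_{21}$ and ${}^tT_{12}T_{22}$ vanish mod $4$.

**Theorem** (Benoist [B2, Theorem 4.4]). *Let $T$ be a unitary $\mathbb Q$-endomorphism preserving a theta structure of level 2. Put $G=\Lambda/(\Lambda\cap T\Lambda)$ and $d=|G|$. Then there is a critical value on $G$ of the form*
$$\lambda=\kappa\,d^{1/2}\,{\det}_{\mathbb C}(T)^{1/2},\qquad \kappa^4=1 .$$

### Previous proofs

The critical values $\sqrt a+i\sqrt b$, which come from elliptic curves, were obtained in [B1]. A second proof for that family is in [B3]. Both proofs use the transformation formula for Jacobi's theta function.

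The only proof of the general theorem that I know is the one in [B2]. It has four ingredients.

1. The symplectic Smith normal form, proved in [B4], and the normality of Igusa's theta subgroup replace $T$ by an integral symplectic matrix.
2. The addition and isogeny formulas reduce the functional equation to relations between theta constants.
3. The transformation formula for Riemann's theta function, quoted from the literature, and Igusa's corollary of it give these relations, with $\kappa^8=1$.
4. The congruence $\lambda\equiv1$ mod $2$ in the algebraic integers, proved in [B1], improves this to $\kappa^4=1$.

### What is new

The proof below uses none of these ingredients. We let the rational map $T$ itself act on theta functions of order two, through one operator $P$, and prove four statements:

- $P$ is a scalar $\lambda$;
- $\lambda$ is critical on $G$;
- $|\lambda|^2=d$;
- $\lambda^2/\det_{\mathbb C}T$ is real.

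The last step is short because the congruence $T\equiv1$ mod $2$ makes one block of $T^{-1}$ invertible over $\mathbb Z_{(2)}$. No generators of a symplectic group are needed. The only Gauss sum that occurs has odd modulus, and it does not have to be evaluated.

Beyond elementary algebra, we use only the standard coordinates on a principally polarized abelian variety, Fourier series and the Gaussian integral. The proof occupies Sections 2 and 3, and it also gives an exact formula (9) for $\lambda$. Section 4 is a complement that settles a sign left open in [B2].

### Credit for ideas

The use of translates of theta functions, whose products lie in a space of dimension $2^g$, is Benoist's. The operators $U_a$ and the lemma below are the classical Heisenberg description of theta functions [C, M]. Summation over $\Lambda/(\Lambda\cap\Lambda')$ is the standard way to pass between two lattices in that theory [P]. Finding a constant in a theta identity by integrating over a period goes back to Hermite [H]. The two-squares substitution in Step 4 is a classical device for quadratic forms.

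## 2. Preliminaries

Write $e(t)=e^{2\pi it}$, $x\cdot y=\sum x_jy_j$ and $B[x]=x\cdot Bx$. Determinants are complex unless marked otherwise. The *mean* of a continuous lattice-periodic function is its average over a fundamental domain. It is unchanged by an invertible affine change of variable.

We use the standard coordinates [BL, §8.1]:
$$V=\mathbb C^g,\qquad \Lambda=\tau\mathbb Z^g+\mathbb Z^g,\qquad H(v,w)=v\cdot Y^{-1}\bar w,$$
where $\tau$ is symmetric and $Y=\operatorname{Im}\tau$ is positive definite. Throughout, $v=\tau x+y$ and $a=\tau p+r$ with $x,y,p,r\in\mathbb R^g$. Then
$$\omega(a,v)=p\cdot y-r\cdot x=p\cdot v-x\cdot a.\tag{1}$$

### The hypothesis

Put $R=T^{-1}$ and $M=\Lambda\cap T\Lambda$. The matrix of $R$ also has entries in $\mathbb Z_{(2)}$ and is congruent to $1$ mod $2$. We use the hypothesis in the following form: for some odd $N\geq1$,
$$N(R-1)\Lambda\subset2\Lambda,\qquad\text{and}\qquad \omega(Rm,m)\in4\mathbb Z_{(2)}\ \text{ for all } m\in\Lambda.\tag{2}$$

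To check the second assertion, note that $\omega(Rm,m)=-\omega(Tm,m)$. The diagonal condition says that the diagonals of $T_{21}$ and $T_{12}$ vanish mod $4$. That is, $\omega(Tm,m)\equiv0$ mod $4$ on the basis vectors. Now write $T=1+2Z$. Since $T$ preserves $\omega$, we have $\omega(Zm,m')\equiv\omega(m,Zm')$ mod $2$. So the cross terms
$$\omega(Tm,m')+\omega(Tm',m)=2\omega(Zm,m')-2\omega(m,Zm')$$
also vanish mod $4$, which proves (2).

By (2) we have $N\Lambda\subset M$. Hence $G=\Lambda/M$ has odd order.

### Theta functions of order two

For $a\in V$ and a function $F$ on $V$, put
$$U_aF(v)=e(\omega(a,v))\,F(v+a).$$
Directly from the definition,
$$U_aU_b=e(\omega(b,a))\,U_{a+b}=e(2\omega(b,a))\,U_bU_a,\qquad U_a(F\circ R)=(U_{Ra}F)\circ R.\tag{3}$$
In particular, $m\mapsto U_m$ is an action of $\Lambda$, and it commutes with $U_a$ for all $a\in\frac12\Lambda$.

Let $\mathcal F$ be the space of functions $e^{-\pi H(v,v)}h(v)$ with $h$ entire. It is stable under $F\mapsto F\circ R$, because $R$ is unitary. Since $v-\bar v=2iYx$, we have
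$$\phi(v):=e(x\cdot v)=e^{\pi Y^{-1}[v]-\pi H(v,v)}.$$
So $\mathcal F$ is also the space of functions $\phi h$ with $h$ entire. By (1),
$$U_a(\phi h)(v)=\phi(v)\,e(p\cdot(2v+a))\,h(v+a).$$
Thus $\mathcal F$ is stable under every $U_a$. The same formula shows that the functions $\phi_n(v)=\phi(v)\,e(\tau[n]+2n\cdot v)$, for $n\in\mathbb R^g$, satisfy
$$U_{\tau p+r}\,\phi_n=e((2n+p)\cdot r)\,\phi_{n+p}.\tag{4}$$

Define
$$E=\{F\in\mathcal F:\ U_mF=F\text{ for all }m\in\Lambda\}.$$
This space is stable under $U_a$ for $a\in\frac12\Lambda$. It contains the nonzero function $\Theta=\sum_{n\in\mathbb Z^g}\phi_n$. All such series converge absolutely and locally uniformly, because $Y>0$.

**Lemma.** *A linear map $E\to E$ that commutes with $U_a$ for all $a\in\frac N2\Lambda$ is a scalar.*

*Proof.* If $F=\phi h\in E$, then $h$ is entire and $\mathbb Z^g$-periodic. Its Fourier series gives a unique expansion $F=\sum_{n\in\frac12\mathbb Z^g}c_n\phi_n$. By (4), invariance under $\tau\mathbb Z^g$ means that $c_n$ depends only on $n$ mod $\mathbb Z^g$. Hence the functions $\Theta_\xi=\sum_{n\in\xi}\phi_n$, for $\xi\in\frac12\mathbb Z^g/\mathbb Z^g$, form a basis of $E$.

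For $p,r\in\frac N2\mathbb Z^g$, formula (4) gives
$$U_r\Theta_\xi=e(2\xi\cdot r)\,\Theta_\xi,\qquad U_{\tau p}\Theta_\xi=\Theta_{\xi+p}.$$
Since $N$ is odd, the characters $r\mapsto e(2\xi\cdot r)$ are distinct. So the map is diagonal in this basis. The $U_{\tau p}$ permute the basis transitively, so the diagonal entries are equal. ∎

## 3. Proof of the theorem

Let $F\in E$. By (3), the function $F\circ R\in\mathcal F$ is fixed by $U_m$ for all $m\in T\Lambda$, and in particular for $m\in M$. Therefore
$$PF=\sum_{\ell\in\Lambda/M}U_\ell(F\circ R)$$
is well defined and lies in $E$.

### Step 1. The operator $P$ is a scalar $\lambda$

Let $a\in\frac N2\Lambda$. By (2), the vector $b=Ra-a$ lies in $\Lambda$, and
$$\omega(b,a)=\omega(Ra,a)\in\tfrac12\mathbb Z\cap\mathbb Z_{(2)}=\mathbb Z.$$
So for $F\in E$, formula (3) gives $U_{Ra}F=U_aU_bF=U_aF$. Hence $U_a(F\circ R)=(U_aF)\circ R$. As $U_a$ commutes with each $U_\ell$, it commutes with $P$.

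By the lemma, $P$ is a scalar $\lambda$. Evaluating $PF=\lambda F$ at $0$ gives
$$\sum_{\ell\in G}F(R\ell)=\lambda F(0)\qquad\text{for all }F\in E.\tag{5}$$

### Step 2. The number $\lambda$ is critical on $G$

Let $\theta(z)=\sum_{n\in\mathbb Z^g}e(\frac12\tau[n]+n\cdot z)$. Fix $z$ with $\theta(z)\ne0$, and put
$$\psi(v)=e\big(x\cdot(z+\tfrac12v)\big)\,\theta(z+v).$$
Let $m=\tau p+r\in\Lambda$. Shifting the summation index gives $\theta(w+m)=e(-\frac12\tau[p]-p\cdot w)\,\theta(w)$. By (1), this becomes
$$\psi(v+m)=(-1)^{p\cdot r}\,e\big(\tfrac12\omega(v,m)\big)\,\psi(v).\tag{6}$$

For $u\in V$, put $F_u(v)=\psi(u+v)\psi(u-v)$. As a function of $v$, this is a constant times $\phi(v)\,\theta(z+u+v)\,\theta(z+u-v)$, so it lies in $\mathcal F$. By (6), $F_u(v+m)=e(\omega(v,m))F_u(v)$ for $m\in\Lambda$. Hence $F_u\in E$.

Now put $f(\ell)=\psi(2R\ell)$ for $\ell\in\Lambda$. If $m\in M$, then $2Rm\in2\Lambda$ and $\frac12\omega(2R\ell,2Rm)=2\omega(\ell,m)\in\mathbb Z$. So by (6), $f$ is a function on $G$. It is nonzero, since $f(0)=\theta(z)$.

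Doubling permutes $G$. So for $k\in\Lambda$ and $u=2Rk$, formula (5) gives
$$\sum_{\ell\in G}f(k+\ell)f(k-\ell)=\sum_{\ell\in G}F_u(2R\ell)=\sum_{\ell\in G}F_u(R\ell)=\lambda F_u(0)=\lambda f(k)^2 .$$

### Step 3. We have $|\lambda|^2=d$

Write $\lambda\Theta=\sum_{\ell\in G}W_\ell$, where $W_\ell=U_\ell(\Theta\circ R)$. Since $|W_\ell(v)|=|\Theta(Rv+R\ell)|$, each $|W_\ell|^2$ has the same mean as $|\Theta|^2$. This mean is positive.

For $m\in T\Lambda$, formula (3) gives $U_mW_\ell=e(2\omega(\ell,m))W_\ell$. Thus $W_\ell\overline{W_k}$ is $M$-periodic, and translation by $m\in T\Lambda$ multiplies it by $e(2\omega(\ell-k,m))$.

Suppose $\ell\neq k$ in $G$. Then $2(\ell-k)\notin T\Lambda$, because $d$ is odd. As $T\Lambda$ is self-dual, the multiplier differs from $1$ for some $m$. So $W_\ell\overline{W_k}$ has mean zero. Taking the mean of $|\lambda\Theta|^2=|\sum_\ell W_\ell|^2$ now gives $|\lambda|^2=d$.

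### Step 4. The number $\lambda^2/\det T$ is real

Write $R\tau=\tau\alpha+\beta$ with real $g\times g$ matrices $\alpha,\beta$. By (2), their entries lie in $\mathbb Z_{(2)}$ and $\alpha\equiv1$ mod $2$. So $\alpha$ is invertible over $\mathbb Z_{(2)}$. Put $S=\beta\alpha^{-1}$ and $\tau'=\tau+S$, so that
$$R\tau=\tau'\alpha.\tag{7}$$
The matrix $S$ has entries in $\mathbb Z_{(2)}$. It is symmetric by (1), because $\omega$ vanishes on $\tau'\mathbb R^g=R\tau\mathbb R^g$.

By (3) and (7), the identity $\lambda\Theta=P\Theta$ restricted to $\tau\mathbb R^g$ reads
$$\lambda\,\Theta(\tau s)=\sum_{\ell\in G}(U_{R\ell}\Theta)(\tau'\alpha s)\qquad(s\in\mathbb R^g).\tag{8}$$
We take the mean of both sides. Recall the Gaussian integral: for $B$ symmetric with $\operatorname{Im}B>0$,
$$I(B):=\int_{\mathbb R^g}e(B[t])\,dt\qquad\text{satisfies}\qquad I(B)^2\det(-2iB)=1.$$

On the left, $\Theta(\tau s)=\sum_{n\in\mathbb Z^g}e(\tau[s+n])$ has mean $I(\tau)$.

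On the right, write $R\ell=\tau p+r$ and $t=\alpha s$. From its definition, $\phi_n(\tau't)=e(\tau'[t+n]-S[n])$. So (4) gives
$$(U_{R\ell}\Theta)(\tau't)=\sum_{n\in\mathbb Z^g}e(q(\ell,n))\,e(\tau'[t+n+p]),\qquad q(\ell,n)=(2n+p)\cdot r-S[n+p].$$
The vectors $p,r\in\mathbb Z_{(2)}^g$ depend linearly on $\ell$. Hence $q$ is a quadratic form on $L=\Lambda\oplus\mathbb Z^g$ with coefficients in $\mathbb Z_{(2)}$. Replace $N$ by an odd multiple so that $Nq$ has integer coefficients. Grouping the $n$ by classes mod $N$, we see that the last series is $N\mathbb Z^g$-periodic in $t$, with mean
$$I(\tau')\,N^{-g}\sum_{n\bmod N}e(q(\ell,n)).$$
Since $N\Lambda\subset M$, the sum over $G$ in (8) is $d$ times the average over $\Lambda/N\Lambda$. We obtain
$$\boxed{\ \lambda=d\,\gamma\,\frac{I(\tau')}{I(\tau)},\qquad\text{where}\quad \gamma=N^{-3g}\sum_{w\in L/NL}e(q(w)).\ }\tag{9}$$
Squaring and using (7), we find
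$$\lambda^2=d^2\gamma^2\,\frac{\det\tau}{\det\tau'}=d^2\gamma^2\,\det\alpha\,\det T .$$

It remains to see that $\gamma^2$ is real. Choose integers $b,c$ with $b^2+c^2\equiv-1$ mod $N$. They exist modulo an odd prime, since the sets $\{b^2\}$ and $\{-1-c^2\}$ each contain more than half of the residues. Hensel's lemma and the Chinese remainder theorem then give them modulo $N$.

The substitution $(w,w')\mapsto(bw+cw',\,cw-bw')$ permutes $(L/NL)^2$. It multiplies $q(w)+q(w')$ by $b^2+c^2$, so it changes the sign of this number mod $\mathbb Z$. Therefore
$$\gamma^2=N^{-6g}\sum_{w,w'}e\big(q(w)+q(w')\big)=\bar\gamma^{\,2}.$$

### Conclusion

Since $T$ is unitary, $|\det T|=1$. By Steps 3 and 4, the number $\lambda^2/(d\det T)$ is real and has modulus $1$, so it equals $\pm1$. Thus $\lambda=\kappa\,d^{1/2}(\det T)^{1/2}$ with $\kappa^4=1$. By Step 2, $\lambda$ is a critical value on $G$. ∎

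**Example.** Take $g=1$, $\tau=i$ and $T=(-3+4i)/5$. Then $G\simeq\mathbb Z/5\mathbb Z$ and $S=-4/3$. For representatives $\ell\in\mathbb Z$, one finds $q(\ell,n)\equiv(\ell+n)^2/3$ mod $\mathbb Z$, so $\gamma=i/\sqrt3$. Also $I(\tau')/I(\tau)=\sqrt3/(2+i)$. Formula (9) gives $\lambda=1+2i$, which agrees with [B1], sign included.

## 4. A complement: the sign for Cayley transforms

This section is not needed for the theorem. It shows that identity (5) removes the root of unity in an important case.

**Proposition.** *Let $X:V\to V$ be $\mathbb C$-linear and skew-adjoint for $H$, with $X\Lambda\subset\Lambda$. Assume that $\omega(Xm,m)$ is even for all $m\in\Lambda$, and that $\det_{\mathbb R}(1+X)$ is odd. Then $\det(1+X)$ is a critical value on $\Lambda/(1+X)\Lambda$.*

*Proof.* Put $\mu=1+X$ and $\mu^*=1-X$. Both are invertible on $\mathbb Z_{(2)}\Lambda$. The map $T=\mu(\mu^*)^{-1}$ is unitary. It satisfies (2), because $R-1=-2X\mu^{-1}$ and $\omega(\mu m,\mu^*m)=2\omega(Xm,m)$.

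We have $R=2\mu^{-1}-1$, and $\mu^{-1}\Lambda/\Lambda$ has odd order. So $R$ induces an isomorphism $\Lambda/\mu\Lambda\to\mu^{-1}\Lambda/\Lambda$. Hence $M=\mu\Lambda$ and $d=\det\mu\,\det\mu^*$.

Take $F\in E$ with $F(0)\neq0$, for instance $F_0$ from Step 2. Write $|v|^2=H(v,v)$, and let $dv$ be the associated Euclidean measure, for which $\Lambda$ has covolume $1$. The function
$$\Phi(v)=F(v)\,e\big(\tfrac12\omega(Xv,v)\big)=F(v)\,e^{\pi H(Xv,v)}$$
is bounded. For $\varepsilon>0$ we compute $J_\varepsilon=\int_V\Phi(v)e^{-\pi\varepsilon|v|^2}dv$ in two ways.

First, $F(v)e^{\pi|v|^2}$ is entire, so averaging over the rotations $v\mapsto e^{it}v$ replaces it by $F(0)$. Diagonalizing $X$, we get $J_\varepsilon=F(0)/\det(\mu^*+\varepsilon)$.

Second, $\Phi(v+m)=e(\omega(\mu v,m))\Phi(v)$ for $m\in\Lambda$. Let $D$ be a fundamental parallelepiped of $\Lambda$ whose boundary avoids $\mu^{-1}\Lambda$. Cutting $V$ into translates of $D$ and applying Poisson summation gives
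$$J_\varepsilon=\int_D\Phi(v)\sum_{k\in\Lambda}e(\omega(v,\mu v-k))\;\varepsilon^{-g}e^{-\pi|\mu v-k|^2/\varepsilon}\,dv .$$
As $\varepsilon\to0$, this tends to
$$\frac1d\sum_{v\in\mu^{-1}\Lambda/\Lambda}\Phi(v)=\frac1d\sum_{\ell\in G}\Phi(R\ell).$$
Here $\Phi(R\ell)=F(R\ell)$, because $\omega(XR\ell,R\ell)=\omega(X\ell,\ell)$ is even. So by (5) the limit is $\lambda F(0)/d$.

Comparing the two computations gives $\lambda=d/\det\mu^*=\det\mu$. ∎

In [B2, Corollary 7.4], $\Lambda$ is a self-dual ideal of a CM field and $X$ is multiplication by $s-\bar s$, for an algebraic integer $s$. Then $\omega(Xm,m)=2\omega(sm,m)$ is even, so the fourth root of unity in that corollary can be taken to be $1$. In particular, the values attached to Lucas numbers in [B2, Proposition 7.14] are critical with the plus sign, as Benoist expected.
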